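\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\PP{\mathbb P}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bE{\mathbf E}\def\bU{\mathbf U}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cA{\mathcal A}\def\bX{\bar X}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title{Real plane sextics with real singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
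We prove that two real plane sextics with arbitrary simple singularities are equisingular deformation equivalent if and only if they are related by a diffeomorphism of the complex projective plane commuting with the complex conjugation. Under an explicit condition on the real part, a homeomorphism suffices, and the deformation class is determined by an enhancement of the real homological type. An example shows that, without this condition, the enhanced type is not a complete invariant.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{real plane curve} is an algebraic curve $C\subset\PP^2:=\PP^2_\C$ invariant under the complex conjugation $\conj$; a map commuting with $\conj$ is called \emph{equivariant}. A sextic is \emph{simple} if all its singular points are of types $\bA$--$\bD$--$\bE$. Two real simple sextics are \emph{deformation equivalent}, or rigidly isotopic, if they can be joined by an equisingular family of real sextics. We are looking for a complete invariant of this relation.

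Nonsingular real sextics were classified by V.~Nikulin \cite{Nik} in terms of the homology of the covering $K3$-surface. For complex simple sextics, A.~Degtyarev \cite{Deg} showed that the deformation class is determined by the pair $(\PP^2,C)$ up to diffeomorphisms holomorphic near the singular points.

For curves that are both real and singular, the most general result is due to A.~Degtyarev and I.~Itenberg \cite{DI}. Extending the work of J.~Josi \cite{Josi1} on nodal curves, they proved that the \emph{real homological type} (see \S\ref{s.real}) is a complete invariant, \emph{provided that no singular point is real}. This fails already for sextics with one real node, see Itenberg \cite{It}. With real singular points, classifications are known for particular families: one-nodal sextics \cite{It}, dividing nodal sextics \cite{Josi2}, and sextics with six cusps on a conic \cite{FK}. The general problem is described as unresolved in \cite{Ak}, the obstacle being the computation of fundamental polyhedra, usually infinite, of hyperbolic reflection groups. We avoid this computation by showing that the topology of the curve determines the relevant polyhedra.

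\subsection{Principal results}
Our first theorem, proved in \S\ref{proof.dif}, applies to all real simple sextics.

\begin{theorem}\label{th.dif}
Two real simple sextics $C$, $C'$ are deformation equivalent if and only if there is an equivariant diffeomorphism $f\colon\PP^2\to\PP^2$ with $f(C)=C'$.
\end{theorem}

Here $f$ is any $C^\infty$ diffeomorphism; it is not required to be holomorphic near the singular points or isotopic to the identity.

The second theorem is homological. Let $F$ be a real equation of $C$ and $\bX$ the double plane $z^2=F(x)$. It has two real structures $\sigma_\pm(x,z)=(\bar x,\pm\bar z)$, whose fixed point sets cover the \emph{halves} $\{\pm F\ge0\}$ of $\PP^2_\R$. We call a half \emph{thick} if the image of
\[
H_2(\Fix\sigma_\pm;\Q)\longrightarrow H_2(\bX;\Q)
\]
contains a class of positive square. For example, a half is thick if its interior has a component $W$ with more than $4\chi(W)$ corners at nodes, such as a pentagon or any component with $\chi(W)<0$; see Remark~\ref{rem.thick}. The \emph{enhanced real homological type} (Definition~\ref{def.enh}) consists of the real homological type and, for each half, a finite family of homology classes and a sublattice.

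\begin{theorem}\label{th.top}
Let $C$, $C'$ be real simple sextics. Assume that both halves of $C$ are thick, or that $C$ has no real singular points. Then the following are equivalent:
\begin{enumerate}
\item $C$ and $C'$ are deformation equivalent;
\item there is an equivariant homeomorphism $f\colon\PP^2\to\PP^2$ with $f(C)=C'$;
\item the enhanced real homological types of $C$ and $C'$ are isomorphic.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{proof.top}. For curves without real singular points, the enhancement is not needed and $(3)\Rightarrow(1)$ is the theorem of \cite{DI}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for all real simple sextics, but $(3)\Rightarrow(1)$ does not.

\begin{addendum}\label{add}
There are two real sextics with the set of singularities $2\bE_8+\bA_1$ which have isomorphic enhanced real homological types but are not deformation equivalent. The real part of each is an oval and an isolated point outside it.
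\end{addendum}

We do not know whether these two curves are equivariantly homeomorphic. More generally, $(2)\Rightarrow(1)$ remains open for curves that have a real singular point and a half that is not thick.

\subsection{Contents of the paper}
In \S\ref{S.types} we apply Donaldson's trick (hyperk\"ahler rotation, see \cite{Don,DIK}) to both real structures on the \emph{singular} surface $\bX$. It produces two $K3$-surfaces with holomorphic involutions, and with them the enhancement and two Weyl chambers. In \S\ref{S.maps} we show that the enhanced type is a topological invariant.

In \S\ref{S.def} we prove that the real homological type and the two chambers determine the deformation class, and then recover the chambers, using a theorem of T.-J.~Li and A.-K.~Liu \cite{LL} in general and the Riemann--Roch theorem in the thick case. The idea that the generic ample cone of a rational surface is a smooth invariant is due to R.~Friedman and J.~Morgan \cite{FM}; for anticanonical pairs, the question whether this cone is determined numerically is studied in \cite{Fr}.

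Addendum~\ref{add} is proved in Appendix~\ref{S.example}.

\section{Enhanced homological types}\label{S.types}

We identify homology and cohomology by Poincar\'e duality. Root lattices are negative definite, a \emph{root} is a vector of square $-2$, and $r_v$ is the reflection in $v^\perp$. Objects related to $C'$ are marked with a prime.

\subsection{Real homological types}\label{s.real}
The minimal resolution $X$ of $\bX$ is a $K3$-surface. Let $L:=H_2(X)$, let $h\in L$ be the pull-back of a line, and let $\Delta=\bigcup_p\Delta_p$ be the set of classes of the exceptional curves over the singular points $p$. Put
\[
S=\textstyle\bigoplus_pS_p:=\Z\Delta,\qquad T:=(S\oplus\Z h)^\perp.
\]
All roots of $\Pic X$ orthogonal to $h$ lie in $S$. Denote by $w_0$ the longest element of the Weyl group of $S$, acting on $L$; thus, $w_0(\Delta)=-\Delta$.

The real structures $\sigma_\pm$ lift to $X$ and induce involutions $\theta_\pm$ of $L$, which take $h$ to $-h$ and $\Delta$ to $-\Delta$. Their product is induced by the deck translation, so that
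\begin{equation}\label{eq.tau}
\theta_+\theta_-=-r_hw_0 .
\end{equation}
The lattices $T_\pm:=\{x\in T\mid\theta_\pm x=x\}$ are hyperbolic, mutually orthogonal, and span $T\otimes\Q$. The \emph{real homological type} of $C$ is the collection $(L,h,\Delta,\{\theta_+,\theta_-\})$ up to isometry, cf.~\cite{DI}. The labels $\pm$ depend on the sign of $F$; given an isomorphism of two types, we choose the sign of $F'$ so that the labels are preserved.

\subsection{Maps of singular surfaces}\label{s.sharp}
For a $K3$-surface $\bX$ with simple singularities, one has $H_2(\bX;\Q)=S^\perp\otimes\Q$, and $S_p^\vee/S_p=H_2(\bX,\bX\smallsetminus p)$ is the first homology of the link of $p$. Let $u\colon\bX\to\bX'$ be an orientation preserving homeomorphism of two such surfaces. There is at most one isometry $L\to L'$ which agrees with $u_*$ on these groups and takes each $\Delta_p$ onto $\Delta'_{u(p)}$, because a nontrivial symmetry of a connected Dynkin diagram acts nontrivially on $S_p^\vee/S_p$. If this isometry exists, we denote it by $u_\#$. It is compatible with compositions.

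Suppose that $u$ is modified, inside small conical neighbourhoods of the singular points, to a continuous map which is biholomorphic near these points and takes smooth points to smooth points. The new map lifts to a map $X\to X'$ of degree one. The lift induces an isometry $L\to L'$, and this isometry is $u_\#$.

Since $w_0$ acts identically on $S^\perp$ and $S^\vee/S$, we also have
\[
\iota_\pm:=(\sigma_\pm)_\#=w_0\theta_\pm .
\]

\subsection{The rotated surfaces}\label{s.rot}
The class $h$ contains a unique Ricci-flat orbifold K\"ahler metric on $\bX$, see \cite{KT}; by the uniqueness, $\sigma_\pm$ are isometries. Among the parallel complex structures anticommuting with the original structure $I$, there are, uniquely up to sign, $J_+$ and $J_-$ such that $\sigma_\pm$ is $J_\pm$-holomorphic and $J_\mp$-antiholomorphic. Choose the two signs arbitrarily. The K\"ahler classes $\omega_\pm\in T_\pm\otimes\R$ of $J_\pm$ are, up to sign, the real and imaginary parts of a holomorphic $2$-form on $X$.

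Fix a label $\pm$ and omit it from the notation. Let $Z$ be the minimal resolution of $(\bX,J)$. At a singular point, $I$ and $J$ are conjugate by a unit quaternion, and the unit quaternions form a connected group commuting with the local orbifold group. Hence the identity $(\bX,I)\to(\bX,J)$ is isotopic to a map biholomorphic near the singular points. Thus $Z$ is a $K3$-surface, and we identify $H_2(Z)=L$ by means of $\mathrm{id}_\#$. The elements of $\Delta$ become the classes of the exceptional curves of $Z$.

The map $\sigma$ lifts to a holomorphic anti-symplectic involution of $Z$ acting on $L$ by $\iota$. Let $N$ be the invariant lattice of $\iota$, let $B\subset Z$ be the fixed curve, and let $q\colon Z\to Y$ be the quotient map. The following facts are found in \cite[Chapter~2]{AN}. The lattice $N\subset\Pic Z$ is hyperbolic, $Z$ is projective, and $B$, $Y$ are smooth. If $B=\varnothing$, then $N\cong\bE_8(2)\oplus\bU(2)$ has no roots. Otherwise $Y$ is rational and
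\begin{equation}\label{eq.K}
-2K_Y=[q(B)],\qquad q^*K_Y=-[B].
\end{equation}

\subsection{The enhancement and the chambers}\label{s.enh}
Denote by $\cB$ the family of the classes of the components of $B$, and put $M:=q^*H^2(Y)\subset N$. The mirrors of the roots of $N$ divide its two positive cones into chambers; let $P$ be the closed chamber containing the invariant ample classes of $Z$. Since $\omega$ is nef on $Z$, we have $\omega\in P$.

\begin{definition}\label{def.enh}
The \emph{enhanced real homological type} of $C$ is its real homological type together with the pairs $(\cB_\pm,M_\pm)$ attached to $\theta_\pm$.
\end{definition}

The signs of $J_\pm$ do not matter. Indeed, $\sigma_\mp$ is an isomorphism $(\bX,J_\pm)\to(\bX,-J_\pm)$ commuting with $\sigma_\pm$, and $h$ is orthogonal to $N_+$ and $N_-$. Therefore, the automorphism $r_h\iota_\mp$ of the real homological type takes the data $\cB,M,P$ of $J_\pm$ to those of $-J_\pm$ and preserves the data of $J_\mp$.

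The \emph{simple roots} of $P$ are the roots that define its facets and are nonnegative on~$P$.

\begin{lemma}\label{lem.roots}
A simple root $v$ of $P$ either belongs to $\cB$ or equals $q^*E$, where $E$ is the class of a smoothly embedded sphere in $Y$ with $E^2=K_Y\cdot E=-1$. In the latter case, $v\in M$ and $v\cdot B=2$.
\end{lemma}

\begin{proof}
A small deformation of the pair $(Z,\sigma)$ does not change $P$, $\cB$, or the smooth manifold $Y$ with its canonical class. Hence we may assume that $\Pic Z=N$. Then $P$ is the nef cone and $v$ is the class of a smooth rational curve. This curve is unique in its class, hence invariant. If it is not fixed pointwise, it covers twice a smooth rational curve $E\subset Y$, and $2E^2=v^2=-2$. The rest follows from the adjunction formula and \eqref{eq.K}.
\end{proof}

\begin{remark}\label{rem.thick}
The set $\Fix\sigma\subset\bX$ is the image of $B$. Hence a half is thick if and only if the span of $\cB\cup\Delta$ contains a vector of positive square. The component $B_W$ of $B$ covering a component $W$ of the interior of the half has square $-\chi(B_W)=-2\chi(W)$. Each corner of $W$ at a node gives an intersection point of $B_W$ with the exceptional curve. So, if there are $c$ such corners, the projection of $[B_W]$ to $S^\perp\otimes\Q$ has square at least $\frac12c-2\chi(W)$. The intersection form used here is that of the Arnold--Viro inequalities for singular curves, see \cite{Fin}.
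\end{remark}

\section{Equivariant maps}\label{S.maps}

In this section we transfer an equivariant map of the plane to the rotated surfaces. The difficulty is concentrated at the singular points.

\subsection{Two local statements}

\begin{lemma}\label{lem.trace}
Let $\gamma,\gamma'\in U(2)$ be elements of finite order with $\det\gamma=\det\gamma'$, and let $\varphi$ be an orientation preserving germ of a homeomorphism of $(\C^2,0)$ such that $\varphi\gamma=\gamma'\varphi$. Assume that $\varphi$ takes a nonempty finite $\gamma$-invariant union $\cA$ of lines through $0$ onto a union of lines, preserving their complex orientations. Then $\tr\gamma=\tr\gamma'$.
\end{lemma}

\begin{proof}
If $\cA$ consists of two lines interchanged by $\gamma$, both traces vanish. In the other cases we find a common eigenvalue, which is sufficient. If $\gamma$ preserves a line of $\cA$, its eigenvalue on that line is given by a rotation number, and so it is an eigenvalue of~$\gamma'$.

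Otherwise, $\cA$ has at least three lines, none of them invariant. Then $\C^2\smallsetminus\cA$ is a trivial $\C^*$-bundle over a hyperbolic punctured sphere, and the centre of its fundamental group is generated by the class $z$ of the fibre. Let $d$ be the order of $\gamma$. We claim that $e^{2\pi ik/d}$ is an eigenvalue of $\gamma$ if and only if $\gamma$ has a lift $\tilde\gamma$ to the universal covering with $\tilde\gamma^d=z^k$. Given an eigenline, take the lift that acts on a component $\C$ of its preimage as the translation by $2\pi ik/d$. Conversely, a lift with $\tilde\gamma^d=z^k$ acts with finite order on the hyperbolic plane covering the base. Hence it fixes a point of this plane, and over that point it is the translation by $2\pi ik/d$. This proves the claim. The condition obtained is preserved by $\varphi$, since $z$ is the generator of the centre that has positive linking numbers with the lines.
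\end{proof}

\begin{lemma}\label{lem.smooth}
Let $f\colon(\PP^2,C)\to(\PP^2,C')$ be an equivariant diffeomorphism preserving the complex orientation of the curves. Then $f$ is isotopic, through such maps, to a map holomorphic near the singular points.
\end{lemma}

\begin{proof}
It suffices to construct an isotopy of germs, equivariant if the point is real. Indeed, its generating vector field is tangent to $C'$ and can be multiplied by an invariant cut-off function. Choose coordinates, real if the point is real, in which $C$ and $C'$ have the standard quasihomogeneous equations, with coprime weights $k\le l$ of $x,y$. Put $\lambda_t(x,y)=(t^kx,t^ly)$ and $f_t=\lambda_t^{-1}f\lambda_t$ for $0<t\le1$.

If $k=l$ (types $\bA_1$, $\bD_4$), the curves are unions of lines and $f_0:=\lim f_t$ is the differential of $f$. Write $f_0=U+V$, where $U$ is complex linear and $V$ is antilinear. On each line of $C$, both $U$ and $V$ take values in the corresponding line of $C'$, and $|V|<|U|$. Hence $U+tV$ completes the isotopy.

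Let $k<l$. If $k>1$, each curve has one singular branch $(s^k,cs^l)$, $c\ne0$. If $k=1$, each has one pair of mutually tangent branches $(s,c_js^l)$, $j=1,2$. These branches correspond under $f$, and $y=O(|x|^{l/k})$ on them. It follows that the second coordinate of $f(x,0)$ is $O(|x|^{l/k})$. Therefore $f_t$ extends smoothly to $t=0$, and
\[
f_0(x,y)=\bigl(\alpha(x),\beta(y)+\psi(x)\bigr),
\]
where $\alpha,\beta$ are invertible real linear maps and $\psi=0$ if $k>1$. Substituting the branch (for $k=1$, subtracting the results for the two branches), we get an identity
\[
\beta(cs^l)^k=c'\alpha(s^k)^l,\qquad cc'\ne0,
\]
of homogeneous polynomials in $s,\bar s$. A linear factor other than $s$, $\bar s$ would have multiplicity $k$ on the left and $l$ on the right. Hence $\alpha$ is complex linear or antilinear, and the orientation of the branches rules out the latter. Then the identity shows that $\beta$ is complex linear, and the equation of a branch shows that $\psi$ is holomorphic.
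\end{proof}

\subsection{Invariance of the enhanced type}
We use the following standard consequence of the uniqueness of equivariant tubular neighbourhoods. The map of branched double coverings, or of their bases, induced by a diffeomorphism becomes a diffeomorphism after an isotopy supported near the branch curve; no change is needed where the map is already holomorphic.

\begin{proposition}\label{prop.inv}
An equivariant homeomorphism $f\colon(\PP^2,C)\to(\PP^2,C')$ gives rise, for a suitable choice of the signs of $J'_\pm$, to an isomorphism $\phi$ of the enhanced real homological types. If $f$ is a diffeomorphism, then, for each label, $\phi$ is induced by a diffeomorphism $Z\to Z'$ that commutes with the involutions and preserves the complex orientation of the fixed curves.
\end{proposition}

\begin{proof}
The map $f$ preserves the orientation of $\PP^2$. Composing it with $\conj$ if necessary, we may assume that it acts identically on $H_2(\PP^2)$. Then it preserves the orientation of each component of the curve. Lift $f$ to $u\colon\bX\to\bX'$ and choose the labels so that $u\sigma_\pm=\sigma'_\pm u$. Fix a label.

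\smallskip\emph{Step 1: linear models.}
Near a singular point $p$ one has $\bX=\C^2/\Gamma$, and $u$ lifts to a germ $\varphi$ of a homeomorphism of $(\C^2,0)$. Let $G=\Gamma$ if $p$ is not real; otherwise, let $G$ consist of $\Gamma$ and the lifts of $\sigma$. Conjugation by $\varphi$ is an isomorphism $G\to G'$, $\gamma\mapsto\gamma'$. In suitable $J$-holomorphic coordinates $G\subset U(2)$, with $\det=1$ on $\Gamma$ and $\det=-1$ on $G\smallsetminus\Gamma$. The action is free on $\C^2\smallsetminus0$ outside the \emph{mirrors}, i.e., the lines fixed by the reflections in $G$.

We claim that there is a linear or antilinear isomorphism $A$ of $\C^2$ such that $A\gamma=\gamma'A$ for all $\gamma\in G$, and $A$, $\varphi$ have the same effect on the orientation of each mirror.

First, $\tr\gamma=\tr\gamma'$ for $\gamma\in\Gamma$. These traces are real and do not depend on the choice between $I$ and $J$. In $I$-holomorphic coordinates linearizing $\Gamma$ and the lifts of the deck translation, the preimage of $C$ is a union of lines, so that Lemma~\ref{lem.trace} applies. If $p$ is not real, this proves the claim, and $A$ can be chosen of either kind.

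Let $p$ be real, and assume that there are mirrors. As they intersect positively, $\varphi$ preserves the orientation of all of them or reverses that of all. By Lemma~\ref{lem.trace}, applied to $J'$ or $-J'$, the characters of $G$ and $G'$ are equal in the first case and conjugate in the second. This gives $A$.

If there are no mirrors, $p$ is isolated in $\Fix\sigma$. Then $F$ does not change sign near $p$, so $p$ is a double point and $\Gamma$ is cyclic. An element of $G$ not commuting with $\Gamma$ would interchange its eigenlines and, having determinant $-1$, would be a reflection. Hence $G$ is abelian and, as it acts freely, cyclic. A generator $\gamma$ has purely imaginary trace, and $(\tr\gamma)^2=\tr(\gamma^2)-2$ with $\gamma^2\in\Gamma$. Thus $\tr\gamma'$ is equal or conjugate to $\tr\gamma$, and the claim follows.

\smallskip\emph{Step 2: a map of the resolutions.}
Regarded as maps from a small sphere $S^3$ to $\C^2\smallsetminus0$, the maps $\varphi$ and $A$ are $G$-homotopic. Indeed, they have equal degrees on the circles cut by the mirrors, which gives a $G$-homotopy on these circles. On the rest of the sphere the action is free and preserves the orientation, so the only obstruction is the difference of the degrees on $S^3$, which is zero (the equivariant Hopf theorem, see \cite[\S II.4]{tD}). Using these homotopies, modify $u$ as in \S\ref{s.sharp}, compatibly with $\sigma$, so that it is given by $A$ near each singular point. The result lifts to a map $g\colon Z\to Z'$ of degree one commuting with the involutions. It establishes a bijection $B_i\mapsto B_i'$ between the components of the fixed curves and has degree $\epsilon_i=\pm1$ on $B_i$. The map $g$, and hence the induced map $\bar g\colon Y\to Y'$, gives an isometry of the intersection lattices.

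\smallskip\emph{Step 3: orientations.}
Assume that $B\ne\varnothing$. Both $\bar g_*K_Y$ and $K_{Y'}$ are characteristic, so their difference is divisible by $2$. By \eqref{eq.K}, this difference is the class of the union of the curves $q'(B'_i)$ with $\epsilon_i=-1$. The double covering of $Y'$ ramified over this union pulls back to an unramified covering of $Z'$. Since $Z'$ is simply connected, the union is either empty or all of $q'(B')$. Replacing $J'$ by $-J'$ if necessary, we get $\epsilon_i=1$ for all $i$.

By the Lefschetz fixed point theorem, $B$ meets the exceptional divisor over each real singular point. Hence $A$ is now linear at all real points. At the other points we choose it linear; if $B=\varnothing$, there are no real singular points. Then $g_*=u_\#$ by \S\ref{s.sharp}. In particular, $\phi:=u_\#$ exists and is the same for both labels. It preserves $h$ and $\Delta$ and intertwines the involutions $\iota_\pm$, hence also $\theta_\pm$. By the properties of $g$ and $\bar g$, it takes $(\cB,M)$ to $(\cB',M')$.

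\smallskip\emph{Step 4: the smooth case.}
If $f$ is a diffeomorphism, Lemma~\ref{lem.smooth} lets us assume that $u$ is a diffeomorphism of orbifolds, $I$-holomorphic near the singular points. The germ $\varphi$ is then $G$-isotopic to its differential and, by the polar decomposition, to an $I$-linear isometry $A$. The latter takes $J$ to $J'\cos t+I'J'\sin t$ for some $t$. If $p$ is real, this structure commutes with the lifts of $\sigma'$, so it is $\pm J'$. If $p$ is not real, we can reach either of $\pm J'$ by composing $A$ with a path of $I'$-scalars. Using these isotopies instead of the homotopies in Step~2, we obtain a diffeomorphism $g$, and Step~3 is unchanged.
\end{proof}

\section{Deformation classification}\label{S.def}

\subsection{The walls of the period space}
Let $C$, $C'$ have isomorphic real homological types, and identify these types. Let $\cC_\pm\subset T_\pm\otimes\R$ be the open positive cone containing $\omega_\pm$, and let $\omega''_\pm$ be that of the classes $\omega'_\pm$, $-\omega'_\pm$ which lies in $\cC_\pm$. Each root $v\in h^\perp\smallsetminus S$ defines a \emph{wall}
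\[
H_v:=\{(x_+,x_-)\in\cC_+\times\cC_-\mid x_+\cdot v=x_-\cdot v=0\}.
\]
The walls form a locally finite family; let $\Omega$ be their complement.

We recall the standard description of real families, cf.\ \cite[\S3.1]{DI} and \cite{Josi1}; it makes no use of the position of the singular points. Choose $\epsilon=\pm1$ so that $\omega_++\epsilon i\omega_-$ is the period of $X$. By the global Torelli theorem and the surjectivity of the period map, in the form of \cite[\S3.4]{Deg}, a path in $\Omega$, normalized by $x_+^2=x_-^2$, defines an equisingular family of marked simple sextics with periods $x_++\epsilon ix_-$. Since $-\theta_+$ preserves $h$ and $\Delta$ and conjugates the period, $\theta_+$ is induced by a real structure on this family. The point $(\omega''_+,\omega''_-)$ gives the period of $X'$, possibly after a change of the marking by $-\theta_+$. As $PGL_3(\R)$ is connected, \emph{$C$ and $C'$ are deformation equivalent whenever $(\omega_+,\omega_-)$ and $(\omega''_+,\omega''_-)$ are in the same component of $\Omega$.} This is the case if no wall of codimension one separates the two points.

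\begin{lemma}\label{lem.walls}
Each wall of codimension one has the form $H_r$, where $r$ is a root of $N_+$ or $N_-$ and $\Delta\cup\{r\}$ is a basis of a finite root system.
\end{lemma}

\begin{proof}
If $H_v$ has codimension one, exactly one of the projections $v_\pm\in T_\pm\otimes\Q$ of $v$ is nonzero, say $v_+$. Since $H_v\ne\varnothing$, we have $v_+^2<0$. The roots of $L$ in $(S\otimes\Q)\oplus\Q v_+$ form a finite $\iota_+$-invariant root system $R$ of rank $|\Delta|+1$. They are orthogonal to $h$ and $\omega_-$, so those orthogonal to $\omega_+$ lie in $S$. Declare a root of $R$ positive if it has positive product with $\omega_+$ or is a positive root of $S$. The corresponding basis is $\Delta\cup\{r\}$ for some root $r$, and $H_r=H_v$. Since $\iota_+$ preserves $\omega_+$ and $\Delta$, it fixes~$r$.
\end{proof}

\begin{corollary}\label{cor.crit}
If an isomorphism $\phi$ of the real homological types satisfies $\phi(P)=P'$ or $\phi(P)=-P'$ for each of the two labels, then $C$ and $C'$ are deformation equivalent.
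\end{corollary}

\begin{proof}
Both $\omega_\pm$ and $\omega''_\pm$ lie in $P_\pm$, so no root of $N_\pm$ takes values of opposite signs on them. It remains to apply Lemma~\ref{lem.walls}.
\end{proof}

\subsection{Proof of Theorem~\ref{th.dif}}\label{proof.dif}
Simple singularities have no moduli, so an equisingular family is locally analytically trivial near the singular points. Patch local trivializing vector fields by a partition of unity and average the result over $\conj$. Its flow gives an equivariant diffeomorphism.

For the converse, we need the following consequence of Seiberg--Witten theory.

\begin{theorem}[Li--Liu {\cite[Lemma~3.5(2)]{LL}}]\label{th.LL}
Let $(Y,\eta)$ be a closed symplectic $4$-manifold with $b^+=1$ and canonical class $K$. If a class $E$ with $E^2=K\cdot E=-1$ is represented by a smoothly embedded sphere, then it is represented by a symplectic one. In particular, $[\eta]\cdot E>0$.
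\end{theorem}

Let $f$ be an equivariant diffeomorphism, let $\phi$ be given by Proposition~\ref{prop.inv}, and fix a label. If $B=\varnothing$, then $N$ has no roots and $\phi(P)=\pm P'$. In view of Corollary~\ref{cor.crit}, it suffices to show that
\begin{equation}\label{eq.P}
\phi(P)=P'\quad\text{whenever}\quad B\ne\varnothing .
\end{equation}

The diffeomorphism $Z\to Z'$ gives a diffeomorphism $Y\to Y'$ preserving the oriented branch curve. By \eqref{eq.K}, it preserves the canonical class. Thus a K\"ahler form of $Y'$ pulls back to a symplectic form on $Y$ with canonical class $K_Y$. Let $a$ be its cohomology class. It is positive on each component of $q(B)$. By Lemma~\ref{lem.roots} and Theorem~\ref{th.LL}, the class $q^*a$ is positive on all simple roots of $P$.

To see that $a$ lies in the same positive cone as the K\"ahler classes of $Y$, we find a class of nonnegative square on which all these classes are positive. If a component of $q(B)$ has nonnegative square, we take it. Otherwise $K_Y^2<0$, and the rational surface $Y$ is deformation equivalent to the plane blown up at ten or more distinct points. Hence there are classes $E_1$, $E_2$ as in Theorem~\ref{th.LL} with $E_1\cdot E_2=1$, and we take $E_1+E_2$.

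Thus $q^*a$ is in the interior of $P$, while $\phi(q^*a)$ is in the interior of $P'$. This proves \eqref{eq.P}. \qed

\subsection{Proof of Theorem~\ref{th.top}}\label{proof.top}
Theorem~\ref{th.dif} gives $(1)\Rightarrow(2)$, and Proposition~\ref{prop.inv} gives $(2)\Rightarrow(3)$. Assume (3) and identify the enhanced types.

\smallskip\emph{Both halves are thick.}
Fix a label. By Corollary~\ref{cor.crit}, it suffices to show that $P=P'$. The distinct classes $c_1,\dots,c_n$ of $\cB\cup\Delta$ are represented by irreducible curves both on $Z$ and on $Z'$. Their Gram matrix has nonnegative entries off the diagonal, and its largest eigenvalue $\lambda$ is positive by Remark~\ref{rem.thick}. By the Perron--Frobenius theorem, $\lambda$ has an eigenvector $(d_i)$ with all $d_i\ge0$. The class $D:=\sum d_ic_i$ satisfies $D\cdot c_i=\lambda d_i\ge0$. Hence $D^2>0$ and $D$ is nef on both surfaces. Since $S$ is negative definite, $d_i>0$ for some $c_i\in\cB$, and therefore $D\cdot B>0$.

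We claim that each simple root $v$ of $P'$ is effective on $Z$. This is clear if $v\in\cB$. Otherwise, Lemma~\ref{lem.roots} for $C'$ gives $v\in M$ and $v\cdot B=2$. So $v=q^*E$ for some $E\in H^2(Y)=\Pic Y$ with $E^2=K_Y\cdot E=-1$. By the Riemann--Roch theorem, $E$ or $K_Y-E$ is effective. Since $v$ is effective on $Z'$, we have $D\cdot v\ge0$ and
\[
D\cdot q^*(K_Y-E)=-D\cdot B-D\cdot v<0 .
\]
Hence $K_Y-E$ is not effective, and the claim follows.

Thus an invariant ample class of $Z$ is positive on all simple roots of $P'$. It lies in the same positive cone as $P'$, since the ample classes of both surfaces are positive on $D$. Hence it is in the interior of $P'$, and $P=P'$.

\smallskip\emph{There are no real singular points.}
For completeness, we give the argument of \cite{DI} in our notation. Let $H_r$ be a wall as in Lemma~\ref{lem.walls}, say with $r\in N_+$. The symmetry $\iota_+$ of the Dynkin diagram $\Delta\cup\{r\}$ fixes no vertex but $r$. Hence $r$ is the middle vertex of a component $\bA_{2m+1}$, and the longest element $w_1$ of the Weyl group of this diagram takes $r$ to $-r$ and $\Delta$ to $-\Delta$. The product $w_1w_0$ preserves $h$ and $\Delta$ and commutes with $\iota_+$. By \eqref{eq.tau}, it is an automorphism of the real homological type. It acts on $\cC_+\times\cC_-$ as the reflection in $H_r$. Changing the identification of the types by a product of such automorphisms, we can ensure that no wall of codimension one separates the two periods. \qed

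\appendix

\section{An example}\label{S.example}

In this appendix we prove Addendum~\ref{add}. We use Nikulin's description of the fixed curve, see \cite[Chapter~2]{AN}. Let $N$ have rank $\rho$ and $|N^\vee/N|=2^a$, and let $N^\vee$ contain a vector of non-integral square. Then $B$ consists of a curve of genus $(22-\rho-a)/2$ and $(\rho-a)/2$ further rational curves.

\subsection{The construction}
Let $L=2\bE_8\oplus U_0\oplus U_1\oplus U_2$, where each $U_j$ is a hyperbolic plane $\bU$. In $U_0$, take a basis $e,s$ with $e^2=0$, $s^2=-2$, $e\cdot s=1$. In $U_j$, $j=1,2$, take an isotropic basis $u_j,v_j$ with $u_j\cdot v_j=1$. Put
\[
h=u_1+v_1,\qquad t=u_2+v_2,\qquad a_j=u_j-v_j,\qquad b_j=e-a_j .
\]
Let $\iota$ interchange the two copies of $\bE_8$, fix $U_0$, and act by $u_j\leftrightarrow-v_j$. Its invariant lattice is $\bE_8(2)\oplus Q$, where $Q=U_0\oplus\Z a_1\oplus\Z a_2$. Vinberg's algorithm \cite{Vin}, started at $2e+s$, gives a chamber $\Pi$ of $Q$ with five simple roots $s,a_1,a_2,b_1,b_2$. The only nonzero products of distinct ones are $s\cdot b_j=1$ and $a_j\cdot b_j=2$.

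For $j=1,2$, pick a very general point $x_j$, $x_j^2=2$, on the facet $b_j^\perp$ of $\Pi$. The orthogonal complement of $h,t,x_j$ in $L$ is $S_j=2\bE_8\oplus\Z b_j$. Let $\Delta_j$ consist of $b_j$ and an $\iota$-invariant basis of simple roots of $2\bE_8$. No root of $S_j$ is congruent to $h$ modulo $2L$; hence no isotropic vector of $L$ orthogonal to $x_j$ and $t$ has product $1$ with $h$. Therefore (see \cite{Deg}), the data $h$, $\Delta_j$ and the period $x_j+it$ define a simple sextic $C_j$ with the singularities $2\bE_8+\bA_1$. It is real, with $\theta_+=w_0\iota$. Thus $\iota_+=\iota$, and we may take $\omega_+=x_j$, $\omega_-=t$.

\subsection{The enhanced types}
A root of $N_+=\bE_8(2)\oplus Q$ not lying in $Q$ has a $Q$-component of positive square, so its mirror misses the positive cone of $Q$. Hence $\Pi$ lies in a unique chamber of $N_+$, and the simple roots of this chamber that belong to $Q$ are the five roots above. For both curves this chamber is $P_+$, since $x_j\in P_+$ and $b_j$ is effective on $Z_+$.

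We have $(\rho,a)=(12,10)$, so $B_+$ consists of two rational curves. They are disjoint from the two $\bE_8$-configurations, which are interchanged by the involution. Hence their classes are among the five roots. If one of them were $s$, the other would be $a_1$ or $a_2$, and $b_1\cdot B_+$ would be odd, contrary to Lemma~\ref{lem.roots}. So $s\in M_+$ and $s\cdot B_+=2$. The lattice $M_+$ is a unimodular lattice rescaled by $2$; thus, it has index $2$ in $N_+$ and all its products are even. For both curves, we obtain
\[
\cB_+=\{b_1,b_2\},\qquad M_+=\{x\in N_+\mid x\cdot s\text{ is even}\}.
\]
In particular, $\Fix\sigma_+\subset\bX$ is a sphere and a point, and the real part of $C_j$ is an oval and a point outside it.

By \eqref{eq.tau}, $N_-=\bE_8(2)\oplus\Z t\oplus\Z b_j$, with $(\rho,a)=(10,10)$. Hence $M_-=N_-$ and $B_-$ is an elliptic curve. Its class is primitive, isotropic, orthogonal to $2\bE_8$, and nonnegative on $t$ and $b_j$. Thus $\cB_-=\{t-b_j\}$.

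Now let $w=r_{s+b_1}r_{s+b_2}$. This isometry commutes with $\iota$, fixes $h$, $t$, and $2\bE_8$, interchanges $b_1$ and $b_2$, and takes $s$ to $-s-b_1-b_2$. The vector $b_1+b_2=2e-a_1-a_2$ has even products with $N_+$, so $w$ preserves $M_+$. Hence $w$ is an isomorphism between the enhanced types of $C_1$ and $C_2$.

\subsection{The curves are not equivalent}
Otherwise, by \eqref{eq.P} and \S\ref{s.enh}, there would be an isomorphism $\phi$ of their real homological types with $\phi(P_+)=P_+$. (The labels cannot be interchanged, since $N_+$ and $N_-$ have different ranks.) It preserves $2\bE_8$, hence also $Q$ and $\Pi$, and it takes $b_1$ to $b_2$. Therefore $\phi(a_1)=a_2$. This contradicts $\phi(h)=h$, because $a_1+h\in2L$ whereas $a_2+h\notin2L$. \qed

\end{document}
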